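\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\def\leq{\leqslant}\def\geq{\geqslant}
\newcommand{\tu}{\tilde u}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\be}{\mathbf e}
\newcommand{\ot}{\otimes}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sfX}{\mathsf X}
\newcommand{\mbz}{\mathbb Z}
\newcommand{\mbn}{\mathbb N}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}
\title{Blocks and representation type of little $q$-Schur algebras}
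\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Fu and Wang determined the little $q$-Schur algebras of finite representation type at odd roots of unity, by way of their blocks for $n=2$. We find the blocks for every $n$ and every root of unity, and decide for each block whether it is of finite, tame or wild type. The description of the blocks also holds for infinitesimal $q$-Schur algebras and for all higher Frobenius kernels. For the higher little $q$-Schur algebras, we determine the representation type whenever the algebra is not the $q$-Schur algebra itself.
\end{abstract}
\maketitle

\section{Introduction}

The $q$-Schur algebras $S(n,r)$ of Dipper and James \cite{DJ} govern the polynomial representations of quantum $GL_n$. By the work of Beilinson, Lusztig and MacPherson \cite{BLM}, they are quotients of the quantum enveloping algebra of $\mathfrak{gl}_n$. At a root of unity, the latter contains Lusztig's finite dimensional Hopf algebra. Its image in $S(n,r)$ is the little $q$-Schur algebra $\tu_k(n,r)$ of \cite{DFW05,Fu07}. Du, Fu and Wang \cite{DFW12} classified the simple $\tu_k(n,r)$-modules and the semisimple algebras $\tu_k(n,r)$. At odd roots of unity they also found the blocks for $n=2$, and proved that $\tu_k(n,r)$ has finite representation type only if it is semisimple. They left the even case open, and did not separate tame type from wild type.

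More is known for related algebras. Erdmann and Nakano \cite{EN} determined the representation type of $S(n,r)$. The infinitesimal Schur algebras of \cite{DNP1} were treated in \cite{DNP2,DEMN}, and their quantum analogues $s_k(n,r)_h$ by Fu \cite{Fu08a,Fu08b}. Cox \cite{Cox,Cox00} found the blocks of $s_k(n,r)_h$ for $n=2$; we know of no earlier determination for general $n$. The small quantum group of $\mathfrak{sl}_2$ is tame \cite{Su,Xiao}, and those of higher rank are wild at odd roots of unity \cite{FW,Ku}. Wildness, however, does not pass to quotient algebras.

Let $q=\varepsilon^2$, where $\varepsilon$ has order $l'$ and $q$ has order $l$. By \cite{DFW12}, $\tu_k(n,r)$ is semisimple if and only if $r<l$, or $n=l=2$ and $r$ is odd. We settle all the other cases in Theorem \ref{main}. If $l'$ is odd, the algebra is tame for $n=2$ and wild for $n\geq3$. If $l'$ is even, the answer is as follows.
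\begin{center}
\begin{tabular}{c|c|c}
 & $l\leq r<2l$ & $r\geq 2l$\\ \hline
$n=2$ & finite & tame\\
$n=3$ & finite if $l=2$, or if $l=3$ and $r=4,5$; otherwise tame & wild\\
$n=4$ & tame if $l=2$; otherwise wild & wild\\
$n\geq5$ & wild & wild
\end{tabular}
\end{center}
In the first column $\tu_k(n,r)$ equals $s_k(n,r)_1$, so that range falls under Fu's work. We use none of the earlier classifications by representation type in our proofs.

This result comes from a finer one, Theorem \ref{blocktype}, which gives the type of each block. The blocks themselves are found in Theorem \ref{blocks}. It shows that Cox's formula holds for all $n$ and $h$, both for $s_k(n,r)_h$ and for the algebras $\tu_k(n,r)_h$ attached in \cite{DFW12} to the $h$th Frobenius kernel. For $h\geq2$ in characteristic $p$, the algebra $\tu_k(n,r)_h$ is $S(n,r)$ when $r<lp^{h-1}$. Theorem \ref{higher} shows that in all larger degrees it is wild, with three explicit families of exceptions. Together with \cite{EN}, this gives the representation type of every $\tu_k(n,r)_h$. For $h\geq 2$, the blocks of small weight are blocks of $q$-Schur algebras, and we do not determine their types individually.

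The paper is arranged as follows. In \S2 we set up the algebras and recall the facts that we need. In \S3 we compare their extensions with those of the $q$-Schur algebra. In \S4 we use this to prove that certain $\Ext$ graphs are connected, which gives the blocks. Connectedness also yields most of the wildness results, since it then suffices to find a Euclidean diagram and one further vertex. The representation type is determined in \S5 for $h=1$ and in \S6 for $h\geq2$.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$, $n\geq2$, and modules are finite dimensional. Tame means tame and of infinite type. Partitions have at most $n$ parts and are viewed in $\mbz^n$, whose standard basis is $\be_1,\dots,\be_n$. We put $\rho=(n-1,\dots,1,0)$ and $|\la|=\sum_i\la_i$. The root $\varepsilon$ has order $l'\geq3$, so $l\geq2$ and $l'\in\{l,2l\}$.

\section{The little and infinitesimal $q$-Schur algebras}

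For the sake of an induction we also allow the classical case. Thus either $q$ is a primitive $l$th root of unity with $l\geq2$, or $q=1$ and $l=p>0$. Fix $h\geq1$, with $h=1$ if $p=0$, and put
$$Q=p^{h-1}\quad(Q=1\text{ if }h=1),\qquad N=lQ.$$

Let $A_q(n)$ be the bialgebra of \cite{DD}, with generators $c_{ij}$, and let $A_q(n,r)$ be its part of degree $r$. Then $S=S(n,r)=A_q(n,r)^*$. Inverting the quantum determinant gives the coordinate algebra $k[G]$ of quantum $GL_n$. The elements $c_{ij}^l$ are central and define the Frobenius morphism $F$ from $G$ to the classical group $\bar G=GL_n$, and $k[G]$ is free over $k[\bar G]$. Following $F$ by $h-1$ classical Frobenius morphisms gives $F^h$, with kernel $G_h$. A bar will indicate an object belonging to $\bar G$, and $V$ is the natural $\bar G$-module.

Let $t\in\{1,2,\infty\}$, with $p\neq2$ if $t=2$. Let $H$ be the subgroup of $G$ defined by
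$$c_{ij}^N=0\quad(i\neq j),\qquad c_{ii}^{tN}=1,$$
where the second relation is omitted if $t=\infty$. So $G_h\subseteq H\subseteq G_hT$, where $T$ is the torus. Let $u=u^t(n,r)_h$ be the dual of the image of $A_q(n,r)$ in $k[H]$. It is a subalgebra of $S$. Modulo these relations, the $N$th power of the determinant is the non-zero-divisor $\prod_ic_{ii}^N$, so one may equally take the image in the corresponding quotient of $A_q(n)$. Hence, in the notation of \cite[\S4]{DFW12},
$$u^1(n,r)_h=u_k(n,r)_h,\qquad u^{l'/l}(n,r)_h=\tu_k(n,r)_h,\qquad u^\infty(n,r)_h=s_k(n,r)_h.$$
Moreover $\tu_k(n,r)_1\cong\tu_k(n,r)$ by \cite{Fu05} and \cite[\S4]{DFW12}; for $h=1$ the comparison of bases given there does not depend on the characteristic. Since $u\subseteq S$, we have:
\begin{equation}\label{sub}
\text{the $u$-modules are the $H$-subquotients of $S$-modules.}
\end{equation}

For a partition $\la$ of $r$, let $L(\la)$, $\Delta(\la)$ and $P(\la)$ be the simple, Weyl and projective $S$-modules. The algebra $S$ is quasi-hereditary and has a duality fixing the simple modules. So $\Ext^1_S$ between simple modules is symmetric, and there are no self-extensions. Put
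$$\sfX_h=\{\al\in\mbz^n\mid 0\leq\al_i-\al_{i+1}<N\text{ for }1\leq i\leq n\},\qquad\al_{n+1}=0.$$
We use the following standard facts; see \cite[\S\S3.1--3.2]{Don} and \cite{Cox}, and \cite[II.3]{Jan} for $q=1$.
\begin{itemize}
\item[(F1)] The $L(\al)$, $\al\in\sfX_h$, restrict to a complete set of non-isomorphic simple $G_h$-modules. Each partition is uniquely $\al+N\mu$ with $\al\in\sfX_h$ and $\mu$ a partition, and $L(\al+N\mu)\cong L(\al)\ot\bar L(\mu)^{F^h}$.
\item[(F2)] For a $G$-module $M$, the $L(\al)$-isotypic component of $\soc_{G_h}M$ is a $G$-submodule. It has the form $L(\al)\ot Z^{F^h}$ for a $\bar G$-module $Z$.
\end{itemize}

For $\nu\in\mbz^n$, the weight $N\nu$ is a character of $H$. Let $\Lambda_h(r)$ be the set of $\la=\al+N\nu$ with $\al\in\sfX_h$, $\nu\in\mbn^n$ and $|\la|=r$, and put $\fL(\la)=L(\al)\ot N\nu$. The next lemma is known for $t=\infty$ \cite{Cox00} and for $h=1$ \cite[\S5]{DFW12}.

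\begin{Lem}\label{simples}
Simple $S$-modules are semisimple over $u$. The simple $u$-modules are the $\fL(\la)$, $\la\in\Lambda_h(r)$. Moreover, $\fL(\la)\cong\fL(\la')$ if and only if $\la\equiv\la'\pmod{tN}$, where for $t=\infty$ this means $\la=\la'$.
\end{Lem}
\begin{proof}
By (F1), $L(\al+N\mu)$ restricts to the direct sum of the simple modules $L(\al)\ot N\nu$, where $\nu$ runs over the weights of $\bar L(\mu)$. Every $\nu\in\mbn^n$ is a weight of some $\bar L(\mu)$, so the first two claims follow from \eqref{sub}. An isomorphism $L(\al)\ot N\nu\to L(\al')\ot N\nu'$ is $G_h$-linear. Hence $\al=\al'$ and the map is a scalar, so $N\nu$ and $N\nu'$ agree on $H$.
\end{proof}

The \emph{content} of $\la\in\mbz^n$ is the multiset of residues modulo $l$ of the entries of $\la+\rho$. Each content belongs to exactly one $l$-core $\ka$, and $\ka\in\sfX_1$. A partition with this content has size $|\ka|+lw$, where $w\geq0$ is its \emph{weight}. Let
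$$s=s(\ka)=\text{the number of distinct residues in the content of }\ka.$$
\begin{itemize}
\item[(F3)] The algebra $S$ is a product of algebras $S(\ka,w)$ with $|\ka|+lw=r$, where the simple modules of $S(\ka,w)$ are the $L(\la)$ with core $\ka$. If $s(\ka)\geq2$, then $S(\ka,w)$ is a block \cite{D94,Cox98,MS}.
\end{itemize}
Let $u(\ka,w)$ be the image of $u$ in $S(\ka,w)$. Its simple modules are the $\fL(\la)$ for which $\la$ has the content of $\ka$. By \ref{simples}, no two of these quotients of $u$ share a simple module. The Chinese remainder theorem therefore gives
\begin{equation}\label{product}
u=\prod_{|\ka|+lw=r}u(\ka,w).
\end{equation}

\begin{Lem}\label{partitions}
Consider the partitions with core $\ka$ and weight $w$.
\begin{itemize}
\item[(1)] If $w<Q$, they all lie in $\sfX_h$.
\item[(2)] If $Q\leq w<2Q$, those outside $\sfX_h$ are the $\al+N\be_1$, where $\al$ has core $\ka$ and weight $w-Q$. As a $u$-module, $L(\al+N\be_1)=\bigoplus_{i=1}^nL(\al)\ot N\be_i$.
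\item[(3)] If $Q\leq w<2Q$ and $s\geq2$, at least one of them lies in $\sfX_h$, and at least two do if $h\geq2$.
\end{itemize}
\end{Lem}
\begin{proof}
If $\la=\al+N\mu$ as in (F1), then $\al$ has core $\ka$ and weight $w-Q|\mu|\geq0$. This gives (1) and (2).

A partition of weight one is obtained by adding $l$ to the largest entry of $\ka+\rho$ in some residue class, so there are $s$ of them. By (2) for $h=1$, all but $\ka+l\be_1$ lie in $\sfX_1$. Let $\ka^+$ be one that lies in $\sfX_1$. This proves (3) for $h=1$. For $h\geq2$, put $\mu(j)=(\lceil j/2\rceil,\lfloor j/2\rfloor,0,\dots,0)$. Then $\ka+l\mu(w)$ and $\ka^++l\mu(w-1)$ lie in $\sfX_h$, and they differ modulo $l$.
\end{proof}

\section{Extensions and embeddings}

For a finite dimensional algebra $A$, let $\Ga(A)$ be the graph whose vertices are the simple modules, in which $X\not\cong Y$ are joined by
$$\min\{\dim\Ext^1_A(X,Y),\ \dim\Ext^1_A(Y,X)\}$$
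edges. We write $\Ga(\ka,w)$ for $\Ga(u(\ka,w))$. Subgraphs need not be induced, and a double edge is the Euclidean diagram $\tilde A_1$. The following criteria are standard.

\begin{Lem}\label{criteria}
Let $J=\rad A$.
\begin{itemize}
\item[(1)] If $\Ga(A)$ contains a Euclidean diagram, then $A$ has infinite type. If $\Ga(A)$ is connected and contains one as a proper subgraph, then $A$ is wild.
\item[(2)] Factoring out the socle of an indecomposable projective-injective module of a basic algebra does not change the representation type.
\item[(3)] Suppose $J^3=0$ and every indecomposable projective module not killed by $J^2$ is injective. Then $A$ has the same type as the path algebra of its separated quiver.
\end{itemize}
\end{Lem}
\begin{proof}
The algebra $A/J^2$ has the same type as the path algebra of its separated quiver (see \cite[X.2]{ARS}). A connected quiver is of finite, tame or wild type according as its graph is Dynkin, Euclidean or neither \cite{Ga,DF,Na}; that is, according as the spectral radius of the graph is less than, equal to or greater than $2$. The separated quiver contains the bipartite double of $\Ga(A)$, which has the same spectral radius as $\Ga(A)$. Now (1) follows from the Perron--Frobenius theorem. In (2), just one indecomposable module is lost \cite[9.2]{DK}. Part (3) follows from (2).
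\end{proof}

\begin{Lem}\label{restrict}
Let $0\to L(\mu)\to E\to L(\la)\to0$ be a non-split sequence of $S$-modules, where $\la$ or $\mu$ lies in $\sfX_h$. Then $\soc_uE=\rad_uE=L(\mu)$.

Consequently, if $\al\in\sfX_h$ and $L(\al)$ is adjacent to $L(\la)$ in $\Ga(S)$, then $L(\al)$ is joined in $\Ga(u)$ to each simple $u$-module $X$ by at least $[L(\la):X]$ edges.
\end{Lem}
\begin{proof}
We have $\la\neq\mu$ and $|\la|=|\mu|$, and one of the two lies in $\sfX_h$. By (F1), $L(\la)$ and $L(\mu)$ are therefore isotypic $G_h$-modules of different types. By (F2), the component of $\soc_{G_h}E$ of the type of $L(\la)$ is a $G$-submodule meeting $L(\mu)$ trivially. It is zero, because the sequence does not split. So $\soc_{G_h}E=L(\mu)$. The same argument for $E^*$ gives $\rad_{G_h}E=L(\mu)$. Simple $u$-modules are simple over $G_h$, and $L(\la)$, $L(\mu)$ are semisimple over $u$. The first claim follows. For the second, use the statement on the socle when $L(\al)$ is the submodule, and the statement on the radical when it is the quotient.
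\end{proof}

By an \emph{embedding} of $A$ in $A'$ we mean an exact, fully faithful functor $\Mod A\to\Mod A'$ that takes simple modules to simple modules. It is injective on $\Ext^1$, so it makes $\Ga(A)$ a subgraph of $\Ga(A')$. If $A$ is wild, so is $A'$.

Let $\bar H\subseteq\bar G$ be defined by $\bar c_{ij}^{\,Q}=0$ for $i\neq j$ and, if $t$ is finite, $\bar c_{ii}^{\,tQ}=1$. Then $H=F^{-1}(\bar H)$. Let $\bar u(n,w)$ be the corresponding subalgebra of the classical Schur algebra $\bar S(n,w)$. For $h\geq2$ it is the algebra $u^t(n,w)_{h-1}$ with $q=1$. For $h=1$ the group $\bar H$ is diagonalizable, and $\bar u(n,w)$ is a product of copies of $k$.

\begin{Lem}\label{embed}
\begin{itemize}
\item[(1)] The functor $-\ot N\be_i$ embeds $u(\ka,w)$ in $u(\ka,w+Q)$.
\item[(2)] Let $n=2$ and $s(\ka)=2$. Then $u(\ka,w)$ embeds in some $u(\ka',w+1)$ with $s(\ka')=2$. If $w\geq1$, some $u(\ka'',w-1)$ with $s(\ka'')=2$ embeds in $u(\ka,w)$.
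\item[(3)] The functor $Z\mapsto L(\ka)\ot Z^F$ embeds $\bar u(n,w)$ in $u(\ka,w)$. If $s(\ka)=1$, it is an equivalence.
\end{itemize}
\end{Lem}
\begin{proof}
Tensoring with a character is an autoequivalence of the category of $H$-modules. As $N\be_i$ is an $H$-summand of the polynomial module $V^{F^h}$, (1) follows from \eqref{sub}.

For (2), write $\ka+\rho=(b,a)$ with $0\leq a<b<l$. Tensoring with $\det^{l-b}$ changes $(b,a)$ to $(l,l+a-b)$, which has weight one. Tensoring with $\det^{a+1}$ changes the core with $\ka''+\rho=(l-1,b-a-1)$ to $(l+a,b)$, which has core $\ka$ and weight one.

For (3), note that the $G_1$-submodules of $L(\ka)\ot Z^F$ are the $L(\ka)\ot Z'$ with $Z'$ a subspace, and the $G_1$-maps between such modules have the form $1\ot f$. The coefficient matrix of $L(\ka)$ is invertible over $k[H]$, and $k[\bar H]\to k[H]$ is injective by freeness. So these submodules and maps are compatible with $H$ exactly when $Z'$ and $f$ are compatible with $\bar H$. Thus the functor is fully faithful, preserves simplicity, and has image closed under subquotients. It takes $\bar S(n,w)$-modules to $S(\ka,w)$-modules, so by \eqref{sub} it is an embedding.

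If $s=1$, then $\ka=(l-1)\rho+(a,\dots,a)$ with $0\leq a<l$. So $L(\ka)$ is a determinant twist of the Steinberg module, and is injective over $G_1$. Every partition with core $\ka$ has the form $\ka+l\mu$. Hence every $S(\ka,w)$-module is isotypic and semisimple over $G_1$, and by (F2) it has the form $L(\ka)\ot Z^F$. The weights of $Z$ are polynomial of degree $w$, so $Z$ is an $\bar S(n,w)$-module. By \eqref{sub}, the functor is dense.
\end{proof}

\begin{Prop}\label{small}
Put $A=u(\ka,w)$ and $B=S(\ka,w)$.
\begin{itemize}
\item[(1)] If $w<Q$, then $A=B$.
\item[(2)] If $w=Q$ and $t\neq1$, then $A$ consists of all elements of $B$ that stabilize each of the $n$ summands $L(\ka)\ot N\be_i$ of $L(\ka+N\be_1)$. In particular, $\rad A=\rad B$.
\end{itemize}
\end{Prop}
\begin{proof}
Let $J=\rad B$ and $J'=A\cap J$. By \ref{simples} and \ref{partitions}, the sum of the simple $B$-modules is a multiplicity-free semisimple $A$-module. So $J'=\rad A$ and $A/J'=\prod_X\End_k(X)$, where $X$ runs over its simple summands. It remains to prove $J'=J$. Since $J$ is nilpotent, it suffices to show that $J'$ maps onto
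$$J/J^2\cong\bigoplus_{\la,\mu}\Hom_k(L(\la),L(\mu))\ot\Ext^1_B(L(\la),L(\mu))^*.$$
The image of $J'$ is an $A/J'$-subbimodule. Suppose it is proper. Then there are simple $A$-summands $X\subseteq L(\la)$ and $Y\subseteq L(\mu)$, and a non-split extension $E$ of $L(\la)$ by $L(\mu)$, such that every element of $J'$ induces the zero map $X\to Y$. As $\la\neq\mu$, one of them lies in $\sfX_h$ by \ref{partitions}. If $\mu\in\sfX_h$, then $Y=L(\mu)$, and the preimage of $X$ in $E$ is semisimple over $A$. If $\la\in\sfX_h$, then $X=L(\la)$, and $J'E\neq L(\mu)$. Both conclusions contradict \ref{restrict}.
\end{proof}

\begin{Rem}\label{split}
In case (2), the basic algebra of $A$ can be read off from that of $B$. Choose orthogonal primitive idempotents $f_X\in A$, one for each simple module, and let $f$ be their sum. They are primitive in $B$, and $fAf=\bigoplus_Xkf_X\oplus fJf$. The $n$ idempotents $f_1,\dots,f_n$ that belong to $L(\ka+N\be_1)$ are conjugate in $B$. Choose $x_i\in f_1Bf_i$ and $y_i\in f_iBf_1$ with $x_iy_i=f_1$. Then the quiver of $A$ arises from that of $B$ by replacing the vertex $\ka+N\be_1$ by $n$ copies. Arrows $a\in Jf_1$ and $b\in f_1J$ have the copies $a_i=ax_i$ and $b_i=y_ib$, and
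$$a_ib_i=ab,\qquad b_ia_j=y_i(ba)x_j.$$
For any other vertex $X$ we have $Af_X=Bf_X$ and $f_XA=f_XB$. So the projective cover and injective hull of $X$ over $A$ are the restrictions of those over $B$.
\end{Rem}

\section{The classification of blocks}

Call a vertex of $\Ga(\ka,w)$ \emph{new} if it is $L(\al)$ with $\al\in\sfX_h$ and $|\al|=r$, and \emph{old} otherwise. By \ref{simples}, the old vertices are the $X\ot N\be_i$, where $X$ is a vertex of $\Ga(\ka,w-Q)$.

\begin{Lem}\label{bridge}
Let $s\geq2$ and $Q\leq w<2Q$. There are a new vertex $Y$ of $\Ga(\ka,w)$ and a vertex $X$ of $\Ga(\ka,w-Q)$ such that $Y$ is adjacent to $X\ot N\be_i$ for every $i$. If $t\neq 1$, these $n$ vertices are distinct. If $t=1$, they coincide, and are joined to $Y$ by at least $n$ edges.
\end{Lem}
\begin{proof}
By \ref{partitions}, the block $S(\ka,w)$ has partitions both inside and outside $\sfX_h$. Its graph is connected by (F3). So some $Y=L(\gamma)$ with $\gamma\in\sfX_h$ is adjacent to some $L(\al+N\be_1)$. Apply \ref{restrict}, and take $X=L(\al)$.
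\end{proof}

\begin{Prop}\label{connected}
If $s(\ka)\geq2$, then $\Ga(\ka,w)$ is connected. In particular, $u(\ka,w)$ is a block.
\end{Prop}
\begin{proof}
We use induction on $w$. For $w<Q$ this is \ref{small}(1) and (F3). Let $w\geq Q$. The $n$ subgraphs $\Ga_i=\Ga(\ka,w-Q)\ot N\be_i$ are connected by induction, and their vertices are the old ones. If $w\geq2Q$, then $\Ga_i$ and $\Ga_j$ share the vertex $X\ot N(\be_i+\be_j)$, for any vertex $X$ of $\Ga(\ka,w-2Q)$. If $w<2Q$, they are linked through the vertex $Y$ of \ref{bridge}. So all old vertices lie in one component.

Let $L(\al)$ be new. By (F3), a path in $\Ga(S(\ka,w))$ joins it to $L(\ka+lw\be_1)$, and $\ka+lw\be_1\notin\sfX_h$. Follow this path as far as the first partition outside $\sfX_h$. By \ref{restrict}, this gives a path in $\Ga(\ka,w)$ from $L(\al)$ to an old vertex.
\end{proof}

For $\la\in\mbz^n$, let $m(\la)$ be the least $m\in\{0,\dots,h-1\}$ such that the entries of $\la+\rho$ are not all congruent modulo $lp^m$. Put $m(\la)=h$ if there is no such $m$. Let $\mbz\Phi=\{\nu\in\mbz^n\mid|\nu|=0\}$, and let $\sigma\cdot\la=\sigma(\la+\rho)-\rho$ for $\sigma\in\mathfrak S_n$.

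\begin{Thm}\label{blocks}
Let $u=u^t(n,r)_h$ and $\la\in\Lambda_h(r)$. If $m(\la)=h$, the block of $\fL(\la)$ is a matrix algebra. If $m(\la)<h$, the simple modules in this block are the $\fL(\mu)$ with
$$\mu\in\big(\mathfrak S_n\cdot\la+lp^{m(\la)}\mbz\Phi\big)\cap\Lambda_h(r).$$
\end{Thm}
\begin{proof}
If $m(\la)=0$, the displayed set consists of the elements of $\Lambda_h(r)$ with the same content as $\la$. So \eqref{product} and \ref{connected} apply.

If $m(\la)>0$, the corresponding core $\ka$ has $s=1$, and $\la=\ka+l\la'$ for some $\la'$. By \ref{embed}(3), $u(\ka,w)$ is Morita equivalent to $\bar u(n,w)$, with $\fL(\la)$ corresponding to $\bar\fL(\la')$. If $h=1$, this algebra is semisimple. If $h\geq2$, note that $\la+\rho=l(\la'+\rho)+(a,\dots,a)$ for some $a$. Hence $\sigma\cdot\la=\ka+l(\sigma\cdot\la')$, and the invariant $m$ of $\la'$, formed with $p$ and $h-1$ in place of $l$ and $h$, is $m(\la)-1$. The result follows by induction on $h$.
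\end{proof}

\section{The representation type of little $q$-Schur algebras}

In this section $h=1$ and $t\in\{1,2\}$. Thus $Q=1$ and $N=l$. The first lemma is the $\mathfrak{gl}_2$ form of the tameness results of \cite{Su,Xiao}.

\begin{Lem}\label{ranktwo}
If $n=2$, then $u$ is not wild.
\end{Lem}
\begin{proof}
The algebra $u$ is a quotient of $R=k[H]^*$. This is a finite dimensional Hopf algebra, so it is self-injective. Its simple modules are the $L(\al)\ot l\nu$ with $\al\in\sfX_1$ and $\nu\in\mbz^2$.

The $G_1T$-injective hull of such a module is simple if $s=1$, and has length four if $s=2$. The latter follows from Brauer--Humphreys reciprocity, since each baby Verma module in the block has two composition factors and each simple module occurs in two of them \cite[\S\S3.1, 3.4]{Don}. These hulls stay injective and indecomposable over $G_1$, and hence over $H$, because $H/G_1$ is diagonalizable.

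Let $s(\ka)=2$. The set $\sfX_1$ represents $\mbz^2/l\mbz^2$, so it has just two elements with the content of $\ka$. They are $\ka$ and the element $\ka^+$ of weight one. By \ref{bridge}, $L(\ka^+)\ot l\nu$ is adjacent in $\Ga(R)$ to $L(\ka)\ot l(\nu+\be_i)$ for $i=1,2$, with a double edge if $t=1$. So every vertex with $s=2$ meets at least two edges. Its injective hull has length four and simple top, so its socle layers have lengths $1,2,1$. Thus exactly two arrows end at each such vertex. At least two start there, and by counting arrows exactly two do. So the separated quiver of $R$ is a union of points and cycles. By \ref{criteria}(3), $R$ is not wild.
\end{proof}

Next we recall the structure of $S(\ka,1)$ for $s\geq2$; see \cite{Er,EN}. Its partitions are $\la^1>\dots>\la^s$, where $\la^1=\ka+l\be_1$.
\begin{itemize}
\item[(F4)] The $\Ext$ quiver of $S(\ka,1)$ is the double of the path $\la^1-\la^2-\dots-\la^s$. The module $P(\la^1)$ has Loewy length two. For $i\geq2$, $P(\la^i)$ is injective of Loewy length three.
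\end{itemize}
Indeed, $\rad\Delta(\la^i)=L(\la^{i+1})$ for $i<s$, and $\Delta(\la^s)$ is simple \cite{Ja}. This gives the quiver and the Loewy layers. For $n\geq r$ and $i\geq2$, $P(\la^i)$ is a summand of the self-dual projective tensor space, so it is the injective hull of $L(\la^i)$. This property survives the idempotent truncation to smaller $n$.

\begin{Thm}\label{blocktype}
Let $h=1$. If $s(\ka)=1$ or $w=0$, then $u(\ka,w)$ is semisimple. Suppose $s=s(\ka)\geq2$ and $w\geq1$. Then $u(\ka,w)$ is a non-semisimple block, and its type is as follows.
\begin{itemize}
\item[(1)] If $t=1$ or $w\geq2$, it is tame for $n=2$ and wild for $n\geq3$.
\item[(2)] If $t=2$ and $w=1$, it has finite type for $(n,s)=(2,2),(3,2)$, is tame for $(n,s)=(3,3),(4,2)$, and is wild otherwise.
\end{itemize}
For the little $q$-Schur algebra, $t=1$ if $l'$ is odd and $t=2$ if $l'$ is even.
\end{Thm}
\begin{proof}
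The first assertion follows from \ref{embed}(3) and \ref{small}(1). In the other cases $u(\ka,w)$ is a block by \ref{connected}. By \ref{bridge}, some vertex $Y$ of $\Ga(\ka,1)$ is adjacent to every $L(\ka)\ot l\be_i$. By \ref{embed}(1), $\Ga(\ka,w)$ also has an edge, so the block is not semisimple.

(1) By \ref{embed}(1) and \ref{ranktwo}, it suffices to prove infinite type for $n=2$, and wildness for $n\geq3$, in the cases $(t,w)=(1,1)$ and $(2,2)$. In the first case $Y$ and $L(\ka)$ are joined by at least $n$ edges, and \ref{criteria}(1) applies. In the second case $Y\ot l\be_j$ is adjacent to $L(\ka)\ot l(\be_i+\be_j)$ for all $i,j$. The characters $2l\be_j$ are trivial on $H$. So
$$L(\ka),\qquad Y\ot l\be_1,\qquad L(\ka)\ot l(\be_1+\be_2),\qquad Y\ot l\be_2$$
form a cycle of length four. For $n\geq3$ there is the further vertex $Y\ot l\be_3$. Apply \ref{connected} and \ref{criteria}(1).

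(2) By \ref{small}(2), \ref{split} and (F4), the block satisfies the hypotheses of \ref{criteria}(3). Its quiver is the double of the tree obtained from the path $\la^2-\dots-\la^s$ by attaching $n$ leaves at $\la^2$. The separated quiver consists of two copies of this tree. Recall that $s\leq n$. For $(n,s)=(2,2),(3,2),(3,3),(4,2)$ the tree is $A_3,D_4,\tilde D_4,\tilde D_4$ respectively. In all other cases $\la^2$ has at least five neighbours.
\end{proof}

No summand in \eqref{product} has weight greater than $\lfloor r/l\rfloor$. The next lemma says when this bound is attained by a block with $s\geq2$. It does not involve $h$.

\begin{Lem}\label{core}
If $n=l=2$ and $r$ is odd, the only cores that can occur in degree $r$ are $(1)$ and $(2,1)$, and both have $s=1$. In every other case, some core with $s\geq2$ occurs with weight $\lfloor r/l\rfloor$.
\end{Lem}
\begin{proof}
For $n=l=2$ the cores are $\varnothing$, $(1)$ and $(2,1)$, which gives the first claim. Let $a$ be the remainder of $r$ modulo $l$. Every partition of $a$ is a core. For $\ka=(a)$ we have $\ka+\rho=(a+n-1,n-2,\dots,0)$, so $s\geq2$ unless $n=2$ and $a=l-1$. In that case, if $l\geq3$, take $\ka=(l-2,1)$.
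\end{proof}

\begin{Thm}\label{main}
The little $q$-Schur algebra $\tu_k(n,r)$ is semisimple if $r<l$, or if $n=l=2$ and $r$ is odd. Suppose neither condition holds. Then it is not semisimple, and:
\begin{itemize}
\item[(1)] If $l'$ is odd, it is tame for $n=2$ and wild for $n\geq3$.
\item[(2)] If $l'$ is even, it has finite type exactly when
\begin{itemize}
\item[(a)] $n=2$ and $r<2l$; or
\item[(b)] $n=3$ and $(l,r)\in\{(2,2),(2,3),(3,4),(3,5)\}$.
\end{itemize}
It is tame exactly when
\begin{itemize}
\item[(c)] $n=2$ and $r\geq2l$; or
\item[(d)] $n=3$, and either $l=r=3$, or $l\geq4$ and $r<2l$; or
\item[(e)] $n=4$, $l=2$ and $r\in\{2,3\}$.
\end{itemize}
In all other cases it is wild.
\end{itemize}
\end{Thm}
\begin{proof}
By \eqref{product}, \ref{blocktype} and \ref{core}, only the case $l'$ even and $r=l+a$ with $0\leq a<l$ needs attention. Here the cores of weight one are the partitions of $a$, and at least one of them has $s\geq2$. By \ref{blocktype}(2), the algebra has finite type for $n=2$ and is wild for $n\geq5$.

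Let $n=4$. If $l=2$, then $s\leq2$, and the algebra is tame. If $l\geq3$, the core $(a)$ has $\ka+\rho=(a+3,2,1,0)$. So $s\geq3$, and the algebra is wild.

Let $n=3$. The algebra is tame if some partition of $a$ has $s=3$, and has finite type otherwise. For $l=2$ there is no such partition. For $l=3$ the only core with $s=3$ is empty, so we need $a=0$. For $l\geq4$, take $\ka=(a)$ if $a\leq l-3$, $\ka=(l-3,1)$ if $a=l-2$, and $\ka=(l-3,1,1)$ if $a=l-1$. Then $\ka+\rho$ is $(a+2,1,0)$, $(l-1,2,0)$ or $(l-1,2,1)$, and $s=3$ in each case.
\end{proof}

\section{Higher Frobenius kernels}

In this section $h\geq2$, so $p>0$, and $t\in\{1,2\}$. If $t=2$, then $p$ is odd and $Q\geq3$. By \ref{small}(1), the blocks with $w<Q$ are blocks of the $q$-Schur algebra. We show that those with $s\geq2$ and $w\geq Q$ are wild, apart from one family.

\begin{Prop}\label{wild1}
Let $s(\ka)\geq2$ and $w\geq Q$. If $t=1$ or $n\geq3$, then $u(\ka,w)$ is wild.
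\end{Prop}
\begin{proof}
By \ref{embed}(1), we may assume $w<2Q$. By \ref{connected} and \ref{criteria}(1), it suffices to find a Euclidean diagram in $\Ga(\ka,w)$ that misses some vertex. Take $X$ and $Y$ as in \ref{bridge}, and put $X_i=X\ot N\be_i$. By \ref{partitions}(3), there is a new vertex other than $Y$.

If $t=1$, then $X$ and $Y$ carry a double edge, and we are done.

Let $t=2$, $n\geq3$ and $w>Q$. The graph $\Ga(\ka,w-Q)$ is connected. It has at least two vertices, namely those given by $\ka+l(w-Q)\be_1$ and $\ka^++l(w-Q-1)\be_1$, with $\ka^+$ as in the proof of \ref{partitions}. So $X$ has a neighbour $X'$ in it. The vertices $Y$, $X_i$ and $X'\ot N\be_i$, for $i=1,2,3$, form a diagram $\tilde E_6$ in which $Y$ is the only new vertex.

Let $t=2$, $n\geq3$ and $w=Q$. Besides the two new vertices found in \ref{partitions}(3), there is a third, with highest weight $\ka+l(Q-2,1,1,0,\dots,0)$. So $\Ga(\ka,w)$ has at least six vertices. The only partition of $S(\ka,Q)$ outside $\sfX_h$ is $\ka+N\be_1$. Since $\Ga(S(\ka,Q))$ is connected, some new vertex $Z\neq Y$ is adjacent in it to $Y$ or to $L(\ka+N\be_1)$. Apply \ref{restrict}. In the first case $Y,X_1,X_2,X_3,Z$ form a diagram $\tilde D_4$. In the second, $Y,X_1,Z,X_2$ form a cycle.
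\end{proof}

Now let $n=2$ and $s(\ka)=2$. The block $S(\ka,w)$ has $w+1$ partitions $x_0<x_1<\dots<x_w$, where $x_w=\ka+lw\be_1$. The Weyl modules are determinant twists of duals of symmetric powers, whose submodules were found by Thams \cite{Th}, and by Doty \cite{Do} for $q=1$. We need the following case.
\begin{itemize}
\item[(F5)] Let $w=p$. Then $\Delta(x_0)$ is simple, and $\rad\Delta(x_j)=L(x_{j-1})$ for $0<j<p$. The module $\Delta(x_p)$ is uniserial with factors $L(x_p),L(x_{p-2}),L(x_{p-1})$ from the top down.
\end{itemize}
For $\la>\mu$ we have $\Ext^1_S(L(\la),L(\mu))\cong\Hom_S(\rad\Delta(\la),L(\mu))$. So the $\Ext$ quiver of $S(\ka,p)$ is the double of the path $x_0-\dots-x_{p-1}$ with $x_p$ attached to $x_{p-2}$.

\begin{Prop}\label{wild2}
Let $t=2$, $n=2$, $s(\ka)=2$ and $w\geq Q$. Then $\Ga(\ka,w)$ contains $\tilde D_4$. If $w\geq4$, then $u(\ka,w)$ is wild.
\end{Prop}
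\begin{proof}
By \ref{embed}(2), it suffices to prove the first claim for $w=Q$. We use induction on $h$. If $h=2$, then by (F5) and \ref{restrict}, $L(x_{p-2})$ is adjacent to $L(x_{p-3})$, to $L(x_{p-1})$, and to the two summands of $L(x_p)$. If $h\geq3$, the algebra $\bar u(2,Q)$ has a block with empty $p$-core and weight $p^{h-2}$. Its graph contains $\tilde D_4$ by induction, and it embeds in $u(\ka,Q)$ by \ref{embed}(3).

For the second claim, \ref{embed}(2) lets us assume $w=\max\{Q,4\}<2Q$. By \ref{partitions}, the $w+1$ partitions give distinct vertices, and each one outside $\sfX_h$ gives two. So there are at least $w+2\geq6$ vertices. Apply \ref{connected} and \ref{criteria}(1).
\end{proof}

The case $w=Q=3$ remains. Here we use Crawley-Boevey's theorem \cite{CB} that clannish algebras are not wild. For $p\neq2$, it applies to an algebra given by a quiver, some special loops subject to $\eta^2=1$, and a set of zero relations, provided that:
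\begin{itemize}
\item no zero relation begins or ends with a special loop, or contains its square;
\item at most two arrows start, and at most two end, at each vertex;
\item each non-special arrow can be continued on either side by at most one arrow without forming a zero relation.
\end{itemize}

\begin{Prop}\label{tame}
Let $t=2$, $n=2$, $h=2$, $p=3$ and $s(\ka)=2$. Then $u(\ka,3)$ is tame.
\end{Prop}
\begin{proof}
It has infinite type by \ref{wild2}. Let $B$ be the basic algebra of $S(\ka,3)$, and let $J=\rad B$. We first find some relations in $B$; for $q=1$ they are among those of the algebra $D_4$ of \cite{DEMN}. Write $j$ for $x_j$, and $e_j$ for its idempotent. The arrows are $a_v:1\to v$ and $b_v:v\to1$ for $v=0,2,3$. We compose from left to right, so that the paths starting at $j$ span $P(j)$. Put $z_v=a_vb_v$.

By (F5) and reciprocity, $P(3)=\Delta(3)$ has factors $3,1,2$. The module $P(0)$ has factors $0,1,0$, and $P(2)$ has factors $2,1,3,1,2$. Both $P(0)$ and $P(2)$ have second radical layer $L(1)$. In particular, the uniserial submodule $\Delta(3)$ of $P(2)$ lies in the second radical. So both modules are uniserial. Each has socle isomorphic to its top, and the same length as the injective hull of that socle, so both are injective. It follows that
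\begin{equation}\label{rel}
b_3a_3=b_0a_2=b_2a_0=0,\qquad b_0a_0\in\soc P(0),\qquad b_2a_2\in\soc P(2)\subseteq J^4.
\end{equation}

The module $P(1)$ is filtered by $\Delta(1),\Delta(2),\Delta(3)$. It has length seven, and its second layer has length three. Hence $J^5=0$. Also $\dim e_1Je_1=2$. The submodule $\Delta(3)$ of $P(1)$ is generated by $a_3$, so $z_3a_2\neq0$. On the other hand, $z_0a_2=z_2a_2=0$ by \eqref{rel}. So $z_0$ and $z_2$ lie in a one-dimensional space, namely the kernel of right multiplication by $a_2$ on $e_1Je_1$.

The tilting module of highest weight $x_2$ has Weyl factors $\Delta(2),\Delta(1)$, and has simple top and socle $L(1)$; see \cite[\S3.4]{Don}, and \cite{D93} for $q=1$. Its middle layer is therefore $L(0)\oplus L(2)$, and both $z_0$ and $z_2$ act non-trivially on it. After rescaling an arrow, we may assume $z_0=z_2$.

By \ref{small}(2) and \ref{split}, the basic algebra of $u(\ka,3)$ is obtained by replacing the vertex $3$ by two vertices, which we call $3$ and $4$. The modules $P(0)$ and $P(2)$ remain projective-injective. By \ref{criteria}(2), we may factor out their socles. In the resulting algebra $C$,
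$$z_0=z_2,\qquad z_3=z_4,\qquad b_va_{v'}=0\quad\text{if $v,v'\in\{0,2\}$ or $v,v'\in\{3,4\}$}.$$
Put
\begin{gather*}
a=a_0+a_2,\qquad b=b_0-b_2,\qquad\eta=e_0-e_2,\\
a'=a_3+a_4,\qquad b'=b_3-b_4,\qquad\eta'=e_3-e_4.
\end{gather*}
These elements and the idempotents $e_1$, $e_0+e_2$, $e_3+e_4$ generate $C$. They satisfy
$$ab=ba=a'b'=b'a'=0,\qquad\eta^2=e_0+e_2,\qquad\eta'^2=e_3+e_4.$$
These relations define a clannish algebra on three vertices, with special loops $\eta$ and $\eta'$. It stays clannish, and becomes finite dimensional, if we add as zero relations all sufficiently long paths allowed by the first condition above. Since $C$ is a quotient of this algebra, it is not wild.
\end{proof}

\begin{Thm}\label{higher}
Let $p>0$ and $h\geq2$. If $r<lp^{h-1}$, then $\tu_k(n,r)_h$ is the $q$-Schur algebra $S(n,r)$. If $r\geq lp^{h-1}$, then $\tu_k(n,r)_h$ is wild, except when $n=2$, $l'$ is even, and one of the following holds.
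\begin{itemize}
\item[(a)] $h=2$, $p=3$, $3l\leq r<4l$ and $(l,r)\neq(2,7)$. The algebra is tame.
\item[(b)] $h=2$, $l=2$ and $r$ is odd. The algebra has finite type for $r<4p$ and is tame for $r>4p$.
\item[(c)] $h=3$, $p=3$, $l=2$ and $r\in\{19,21,23\}$. The algebra is tame.
\end{itemize}
\end{Thm}
\begin{proof}
The first assertion follows from \eqref{product} and \ref{small}(1). Let $r\geq N$.

Suppose first that we are not in the case $n=l=2$ with $r$ odd. This part of the proof also applies to $q=1$. By \ref{core}, there is a block with $s\geq2$ and $w=\lfloor r/l\rfloor\geq Q$. By \ref{wild1} and \ref{wild2} it is wild, unless $t=n=h=2$ and $p=w=3$. In that case it is tame by \ref{tame}. Moreover, for $t=n=h=2$ and $p=3$, no summand $u(\ka,w)$ with $w\leq3$ is wild. For $s=2$ this follows from \ref{tame} and \ref{embed}(2), and for $s=1$ from \ref{embed}(3) and \ref{ranktwo}. This gives (a), and shows that $u^2(2,r)_2$ is not wild whenever $p=3$ and $r<4l$.

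Now let $n=l=2$ and $r=2d+1$. Then $l'=4$, $t=2$, $p$ is odd and $d\geq p^{h-1}$. By \ref{core} and \ref{embed}(3), the algebra is Morita equivalent to
$$\bar u(2,d)\times\bar u(2,d-1).$$
These are the classical algebras with $p$ and $h-1$ in place of $l$ and $h$. If $h=2$, then by \ref{blocktype} and \ref{core} the product has finite type for $d<2p$ and is tame for $d\geq2p$. This is (b). If $h\geq3$, the previous paragraph shows that $\bar u(2,d)$ is wild unless $h=3$, $p=3$ and $9\leq d<12$. In that case it is tame and $\bar u(2,d-1)$ is not wild. This is (c).
\end{proof}

\begin{Rem}
For $r<2N$ we have $u^2(n,r)_h=u^\infty(n,r)_h$. So for $q=1$ our results apply in this range to the infinitesimal Schur algebras $S(n,r)_h$ of \cite{DNP1}. In characteristic $3$ they show that $S(4,r)_1$ is wild for $r=3,4,5$, and that $S(2,r)_2$ is tame for $r=9,10,11$. The list of tame algebras from \cite{DEMN}, as reproduced in \cite[\S2]{BF}, includes the former and omits the latter, so it needs correction at these two places. For $S(4,3)_1$ this is easily checked: $L(2,1)$ extends the four summands of $L(3)$ and also $L(1,1,1)$, so five arrows start at one vertex.
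\end{Rem}

\end{document}
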